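\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Convex subcomplexes of exceptional buildings and a question of Kleiner and Leeb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleiner and Leeb asked whether a convex subset of a spherical building is either a subbuilding or contained in a ball of radius $\pi/2$ around one of its points. We show that this holds for all convex subcomplexes, of any dimension, in buildings of type $F_4$, $E_6$ and $E_7$.
\end{abstract}

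\maketitle

\section{Introduction}

A closed convex subset of a round sphere is either a great subsphere, or it lies in a hemisphere centred at one of its points. Kleiner and Leeb \cite[Question 1.5]{KL06} asked whether a convex subset $\Sigma$ of a spherical building $\Delta$ obeys the same dichotomy:
\begin{equation}\label{eq:KL}
\Sigma\text{ is a subbuilding}\qquad\text{or}\qquad\Sigma\subset\overline{B}(p,\tfrac{\pi}{2})\text{ for some }p\in\Sigma.
\end{equation}
In the second case, the isometry group of $\Sigma$ has a fixed point \cite[Proposition 1.4]{BL05}. For convex \emph{subcomplexes}, (\ref{eq:KL}) is thus a metric strengthening of Tits' Centre Conjecture.

The Centre Conjecture for thick buildings was proved by M\"uhlherr and Tits \cite{MT06} in the classical types, by Leeb and Ramos-Cuevas \cite{LR11} in types $F_4$ and $E_6$, and by Ramos-Cuevas \cite{RC13} in types $E_7$ and $E_8$. These proofs do not bound the radius. Ramos-Cuevas then took up (\ref{eq:KL}) for subcomplexes in \cite{RC14}. He proved it in type $A_n$, for top-dimensional subcomplexes in type $D_n$, and for the fixed point set of a type-preserving isometry when this set is top-dimensional or $\Delta$ has no exceptional factor.

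We prove (\ref{eq:KL}) for every convex subcomplex of a building of type $F_4$, $E_6$ or $E_7$ (Theorem~\ref{thm:main}). The building need not be thick, and the Centre Conjecture is not used. In type $E_8$ our result is only partial: it covers the subcomplexes of codimension at most one and some of codimension two. We do not treat the types $B_n$ and $D_n$ in general, nor convex subsets which are not subcomplexes.

Here is the picture behind the proof. Let $C$ be the Euclidean cone over $\Sigma$, and fix a cell $c$ of $C$ of maximal dimension. Then $C$ is covered by its maximal flat pieces through $c$, which we call sheets, and the retraction centred at $c$ turns each sheet into a polyhedral cone in a fixed vector space $E$. If $\Sigma$ is not a subbuilding, each of these cones lies in a half-space. The difficulty is to find one half-space for all of them. Sheets branch only along the mirrors of a reflection group $W$ of $E$. When two sheets agree on one side of a mirror, Farkas' lemma limits the inequalities that can hold on one and fail on the other. This is set up in section~\ref{sec:sheets}.

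For an arbitrary $c$, too many inequalities can occur for this to be conclusive. In section~\ref{sec:face} we show, for all types at once, that a minimal counterexample to (\ref{eq:KL}) contains in its interior a whole closed face of a chamber of $W$, of dimension at least three (Proposition~\ref{prop:face}). If $c$ is next to this face, only the roots which are positive on the face can bound a sheet, and there are few of them: at most thirteen in type $F_4$. We rule them out in sections~\ref{sec:F4} and~\ref{sec:main}.

\begin{rem}
Several ingredients are borrowed. Interior points and maximal flat subsets of convex sets were studied by Balser and Lytchak \cite{BL06}, and $W$ is the induced Weyl group of \cite[2.2]{LR11}. The semistable families of~\ref{sub:semistable} are a relative form of the weighted configurations of Kapovich, Leeb and Millson \cite{KLM09}. The function in~\ref{sub:weights} adapts the weighted distance to the boundary of \cite{RC14}, and its maximization goes back to \cite{Ke78,BMR12}.
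\end{rem}

\section{Sheets}\label{sec:sheets}

This section introduces sheets (\ref{sub:sheets}), the moves between them (\ref{sub:switch}), and a test for the effect of a move on a linear inequality (\ref{sub:test}).

\subsection{~}\label{sub:cone}

Let $\Delta$ be a spherical building in the sense of \cite[\S3]{KL97}, whose Weyl group $W_0$ is that of a root system spanning a Euclidean space $V$. The Euclidean cone $X$ over $\Delta$ is a complete CAT(0)-space with apartments isometric to $V$. Its \emph{cells} are the closed cones over the simplices of $\Delta$. For $x,y\in X$, we compute $x+y$ and $\ip{x}{y}$ in any apartment containing both points. The function $\ip{y}{-}$ is linear on cells. It is concave, since $-\ip{y}{-}$ is a Busemann function when $|y|=1$ \cite[II.8]{BH99}. Up to the identifications given by types, the scalar product has finitely many restrictions to pairs of cells. We call this \emph{finiteness of shapes}.

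Throughout, $\Sigma$ is a non-empty convex subcomplex of $\Delta$ which is \emph{not a subbuilding}. Equivalently, it contains no sphere of its own dimension \cite[Theorem 1.1]{BL06}. Its cone $C$ is convex in $X$, and we set $n=\dim C$. A \emph{central vector} is a point $p\neq0$ of $C$ with $\ip{p}{-}\geq0$ on $C$. Our task is to find one.

If $p\in C$ lies in the relative interior of a cell $\tau$, the tangent cone $T_pC$ is $\R\tau\times C_\tau$, where $C_\tau$ is the cone over the link of $\tau$ in $\Sigma$. This link is a convex subcomplex of the link of $\tau$ in $\Delta$. For $y\in C$, let $\bar y\in T_pC$ be the initial velocity of $s\mapsto p+sy$. For $q\in T_pC$ and small $\epsilon>0$,
\begin{equation}\label{eq:tangent}
\ip{p+\epsilon q}{y}=\ip{p}{y}+\epsilon\ip{q}{\bar y}.
\end{equation}

\subsection{~}\label{sub:sheets}

The cells of $C$ of dimension $n$ and $n-1$ are called \emph{chambers} and \emph{panels}. A panel is a \emph{boundary panel} if it lies in a single chamber, and it is \emph{thick} if it lies in at least three. A \emph{sheet} is a maximal element among the $n$-dimensional sets $C\cap A$, for $A$ an apartment. Any two cells of $C$ lie in a common sheet. A sheet is a convex polyhedral cone, and it is never a vector space.

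\begin{lem}\label{lem:glue}
Let $e\neq e'$ be chambers with a common panel $P$. Let $A$ be an apartment containing $e$, and set $H=e+\R P\subset A$. Then some apartment contains $H\cup e'$.
\end{lem}

\begin{proof}
The link of $P$ in $\Sigma$ is convex of dimension $0$. Thus $e$ and $e'$ define opposite vertices in the link of $P$ in $\Delta$. Choose an apartment of that link through both. It is induced by an apartment of $X$ containing $P$ and the cell $-P$ of $A$ \cite[3.6]{KL97}. This apartment contains $e'$ and the convex hull $H$ of $e\cup(-P)$.
\end{proof}

By maximality, the facets of a sheet therefore consist of boundary panels.

We say that $y\in C$ is \emph{interior} if the space of directions of $C$ at $y$ contains an $(n-1)$-sphere, i.e.\ is a building. Such a point lies in no boundary panel. So for every sheet $F$ containing $y$, the point $y$ is interior if and only if it lies in the relative interior of $F$. It follows that the interior points form a convex cone $C^\circ$ with $0\notin C^\circ$, and that $\ip{p}{-}>0$ on $C^\circ$ for every central vector $p$.

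\subsection{~}

Fix a chamber $c$. Let $\rho=\rho_c:X\to V$ be the retraction centred at $c$, and let $E$ be the span of $\rho(c)$. Then $\rho$ maps each sheet $F\supset c$ isometrically onto a cone $K_F\subsetneq E$. We identify $E$ with its dual and write $R$ for the set of non-zero restrictions of roots to $E$, keeping only the shortest one on each ray. A \emph{wall} of $F$ is an element of $R$ which is non-negative on $K_F$ and vanishes on one of its facets.

Let $W$ be the group generated by the reflections of $E$ which are induced by elements of $W_0$. Their fixed hyperplanes are kernels of elements of $R$. We call these elements \emph{mirrors}, choosing the sign which is non-negative on $\rho(c)$, and write $r_\beta$ for the reflection attached to a mirror $\beta$. Let $D$ be the closed chamber of $W$ containing $\rho(c)$. Up to isomorphism, $(E,R,W)$ does not depend on $c$, since any two chambers lie in a sheet.

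A thick panel $P$ is mapped by $\rho$ into the kernel of a mirror. Indeed, three pairwise opposite vertices in the link of $P$ have the same type. In an apartment containing two chambers of $C$ through $P$, these two chambers are therefore exchanged by an element of the Weyl group which fixes $P$.

\subsection{~}\label{sub:switch}

In \ref{sub:switch} and \ref{sub:test}, all sheets contain $c$. Two sheets differ by a \emph{switch along} a mirror $\beta$ if they contain the same points $y$ with $\beta(\rho y)\geq0$.

\begin{lem}\label{lem:steer}
Let $F$ and $G$ be sheets.
\begin{enumerate}
\item Let $\beta$ be a mirror, $P$ a panel of $F$ on which $\beta\circ\rho$ vanishes, and $e'$ a chamber containing $P$. Some switch along $\beta$ turns $F$ into a sheet containing $e'$.
\item Let $z\in K_G$. A sequence of switches along mirrors which are negative at $z$ turns $F$ into a sheet containing the point of $G$ above $z$.
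\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F_+$ be the part of $F$ where $\beta\circ\rho\geq0$. By Lemma~\ref{lem:glue}, some sheet $F'$ contains $F_+\cup e'$. The facets of $F_+$ outside $\ker\beta$ consist of boundary panels, so $F'_+=F_+$.

(2) Take a minimal gallery in $G$ from $c$ to the nearest chamber containing the given point. It crosses only hyperplanes which strictly separate $z$ from the interior of $\rho(c)$. Suppose that it first leaves $F$ at a panel $P$. Then $P$ is not a boundary panel, so $F$ contains two chambers through $P$, and $P$ is thick. The switch given by (1) keeps the previous chambers of the gallery and gains the next one. We conclude by induction.
\end{proof}

We refer to (2) as \emph{steering $F$ towards $G$ at $z$}. Taking $z\in D$, we see that all sheets have the same points above $D$. In particular, every function $\ip{y}{-}$ with $y\in C$ is linear on this common part, where it equals $\ip{\rho y}{\rho(-)}$.

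\subsection{~}\label{sub:test}

\begin{defn}
A linear form $\gamma$ on $E$ \emph{holds} in $F$ if $\gamma\geq0$ on $K_F$, and \emph{fails} in $F$ otherwise. It is \emph{valid} (for $c$) if it holds in all sheets, i.e.\ if $\gamma\circ\rho\geq0$ on $C$. It is \emph{constant} if it holds in all sheets or in none. An element of $R$ is \emph{active} if it is a wall of some sheet.
\end{defn}

A mirror $\beta$ \emph{affects} $\gamma$ if there are two sheets, differing by a switch along $\beta$, such that $\gamma$ holds in exactly one of them. It does so \emph{only through} a set $S$ of roots if any two such sheets have a common wall in $S$.

Suppose that $F$ and $F'$ differ by a switch along $\beta$. Their common half is cut out by $\beta$ and their common walls $\gamma_i$. By Farkas' lemma, a form $\gamma$ which holds in $F$ can be written
\begin{equation}\label{eq:farkas}
\gamma=\lambda\beta+\sum a_i\gamma_i\qquad\text{with}\quad\lambda\geq0,\ a_i\geq0.
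\end{equation}
If $\gamma$ fails in $F'$, then $\lambda>0$. Also, if $\beta$ itself holds in $F$, then $F\subset F'$ and so $F=F'$. We obtain:

\begin{lem}\label{lem:test}
A mirror does not affect its multiples. If $z\in E$ satisfies $\gamma(z)=0$, then a mirror which is positive at $z$ affects $\gamma$ only through the active roots which are negative at $z$. In particular, it does not affect $\gamma$ if there is no such root.
\end{lem}

When applying this lemma, we call $z$ a \emph{test point}. We say that $z$ is a \emph{$\gamma$-point} if $\gamma(z)=0$ and all active roots other than the positive multiples of $\gamma$ are positive at $z$. Such a point lies in every $K_F$, and $\gamma$ fails in $F$ if and only if the point of $F$ above $z$ is interior. So if we steer $F$ towards $G$ at a $\gamma$-point, then $\gamma$ holds in the resulting sheet if and only if it holds in $G$.

\begin{lem}\label{lem:constant}
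Let $z$ be a $\gamma$-point, and let $S$ be a set of roots which all fail in some sheet $F$. Suppose that the mirrors which are negative at $z$ affect $\gamma$ and the elements of $S$ only through $S$. Then $\gamma$ is constant.
\end{lem}

\begin{proof}
Steer $F$ towards any sheet at $z$. By induction, no sheet on the way has a wall in $S$, and nothing changes for $\gamma$ or for the elements of $S$.
\end{proof}

\subsection{~}\label{sub:legs}

Let $P$ be a panel of $c$ which is not a boundary panel, and suppose that a mirror $\alpha$ vanishes on $\rho(P)$. The chambers containing $P$ are the \emph{legs} at $P$. For each leg $\ell$, we normalize $\rho_\ell$ so that $\rho_\ell(\ell)=\rho(c)$ and $\rho_\ell=\rho$ on $P$. Every sheet through $\ell$ contains exactly one other leg $\ell'$, and $\rho_{\ell'}=r_\alpha\circ\rho_\ell$ on this sheet.

For $y\in C$, the component of $\rho_\ell(y)$ in $\ker\alpha$ does not depend on $\ell$, and neither does $|\alpha(\rho_\ell y)|$. If the latter is non-zero, then $\alpha(\rho_\ell y)>0$ for exactly one leg, \emph{the leg of $y$}. It is the leg containing $p+\epsilon y$, for $p$ in the relative interior of $P$. If $\alpha(\rho_\ell y)=0$, any leg may serve as the leg of $y$.

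\section{An interior face}\label{sec:face}

In this section, we assume that $C$ is a \emph{minimal counterexample}: it has no central vector, but $C_\tau$ has one whenever $\tau\neq0$ is a cell whose points are not interior. We produce an interior face in~\ref{sub:face} and draw two consequences in~\ref{sub:two} and~\ref{sub:weights}.

\subsection{~}\label{sub:semistable}

A \emph{family} is a non-empty finite formal sum $\mu=\sum w_i[y_i]$ with $w_i>0$ and $y_i\in C^\circ$. It defines a concave function $\phi_\mu=\sum w_i\ip{y_i}{-}$ on $C$. We say that $\mu$ is \emph{semistable} if $\phi_\mu\leq0$. A family with one or two points is never semistable, because $\phi_\mu(y)=|y|^2>0$ for $y=\sum w_iy_i$.

\begin{lem}
There is a semistable family.
\end{lem}

\begin{proof}
Suppose not, and let $Y\subset C^\circ$ be finite. The vectors of $\R^Y$ which are bounded above by $(\ip{p}{y})_{y\in Y}$ for some $p\in C$ form a convex cone, by concavity. If this cone missed the open positive orthant, a separating form would give a semistable family. So some unit vector $p\in C$ has $\ip{p}{-}>0$ on $Y$.

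Now fix a chamber $c_0$ and a point $y_0$ in its relative interior. Let $\mathcal Y$ be a finite union of chambers containing $c_0$. By finiteness of shapes, the restrictions to $\mathcal Y$ of the functions $\ip{p}{-}$, for unit vectors $p\in C$, form a compact set. One of them is therefore non-negative. It is a non-zero linear form on $c_0$, hence positive at $y_0$. Thus the closed convex set
\[
Q_{\mathcal Y}=\{p\in C:\ \ip{p}{y_0}\geq1\text{ and }\ip{p}{-}\geq0\text{ on }\mathcal Y\}
\]
is non-empty, and it has a unique point $p_{\mathcal Y}$ of least norm. On each cell, $Q_{\mathcal Y}$ is cut out by inequalities from a finite list which does not depend on $\mathcal Y$. So $|p_{\mathcal Y}|$ takes finitely many values. If $\mathcal Y$ realizes the largest one, then $p_{\mathcal Y'}=p_{\mathcal Y}$ for all $\mathcal Y'\supset\mathcal Y$. Hence $p_{\mathcal Y}$ is central, a contradiction.
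\end{proof}

\subsection{~}\label{sub:face}

\begin{prop}\label{prop:face}
The group $W$ has no non-zero fixed vector. Moreover, some sheet contains a closed face $\sigma$ of a chamber of $W$ with the following properties.
\begin{enumerate}
\item $\dim\sigma\geq3$ and $\sigma\setminus\{0\}\subset C^\circ$.
\item There are no $y,y'\in C^\circ$ with $\ip{y}{-}+\ip{y'}{-}=0$ on $\sigma$.
\item If a chamber $c$ meets the relative interior of $\sigma$, then no non-zero element of $D+\R\sigma$ is valid for $c$.
\end{enumerate}
\end{prop}

Here and below we identify $\sigma$ with its image in $E$, which is a face of $D$.

\begin{proof}
Let $\mu$ be semistable, and let $p\neq0$ be a zero of $\phi_\mu$. We claim that $p$ is interior. Otherwise, let $\tau$ be the cell spanned by $p$ and let $q$ be a central vector of $C_\tau$. The components of the $\bar y_i$ in $C_\tau$ are interior, so $\ip{q}{\bar y_i}>0$. Then $\phi_\mu(p+\epsilon q)>0$ by (\ref{eq:tangent}), a contradiction.

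Choose a chamber $c\ni p$ and a sheet $F\supset c$, identified with $K_F$. Remove $0$ from the open facet of $W$ containing $p$, and let $\sigma(p)$ be the closure of the connected component of $p$. The function $\phi_\mu$ is linear and non-positive on $\sigma(p)\cap F$, and it vanishes at the relatively interior point $p$. So it vanishes on all of $\sigma(p)\cap F$. By the claim, $F$ meets the connected set $\sigma(p)\setminus\{0\}$ in a subset which is open and closed. Thus $\sigma(p)\subset F$, all its non-zero points are interior, and $\phi_\mu=0$ on $\sigma(p)$.

Set $\sigma(0)=\{0\}$. Choose a semistable $\mu$ and a zero $x$ of $\phi_\mu$ such that $\sigma=\sigma(x)$ has the largest possible dimension. We claim that every family $\nu$ with $\phi_\nu=0$ on $\sigma$ is semistable. Put $\mu_s=(1-s)\mu+s\nu$ for $s\in[0,1]$. By concavity, $\mu_s$ is semistable if and only if the derivative of $\phi_{\mu_s}$ at $x$ is non-positive on $T_xC$. This derivative depends only on the component orthogonal to $\sigma$. Let $M(s)$ be its maximum on the unit vectors of $T_xC$ orthogonal to $\sigma$; if there are none, the claim is clear. By finiteness of shapes, the maximum is attained and $M$ is continuous. If $\nu$ is not semistable, then $M(0)\leq0<M(1)$, so $M(s)=0$ for some $s$. Then $\mu_s$ is semistable and $\phi_{\mu_s}$ vanishes at $x+\epsilon q$ for some unit vector $q\perp\sigma$. But $\dim\sigma(x+\epsilon q)>\dim\sigma$, a contradiction.

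The claim gives (2), where $y=y'$ is allowed. Consider the continuous map $\pi:C^\circ\to\R\sigma$ which sends $y$ to the restriction of $\ip{y}{-}$ to $\sigma$. Its image is a connected cone, whose convex hull contains $0$ because of $\mu$. In dimension at most two, such a cone contains $0$ or two opposite vectors, which (2) forbids. This proves (1). In particular $\sigma$ is a whole closed face of a chamber of $W$, so it contains the fixed space of $W$. That space is zero, since $C^\circ$ contains no opposite points.

Finally, let $c$ be as in (3) and put $m=\sum w_i\rho_c(y_i)$. Above $D$ we have $\phi_\mu=\ip{m}{-}$. Since $x$ is interior, it follows that $\ip{m}{-}\leq0$ on $D+\R\sigma$. On the other hand, a non-zero valid form is positive on $\rho_c(C^\circ)$, hence at $m$.
\end{proof}

We fix such a $\sigma$ and a generic point $x$ of $\sigma$. Every sheet through $x$ contains $\sigma$. By (1), the roots which are active or valid for a chamber $c\ni x$ are positive on $\sigma\setminus\{0\}$. We write $\G(\sigma)$ for the set of elements of $R$ with this positivity.

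\subsection{~}\label{sub:two}

\begin{lem}\label{lem:two}
Suppose that $\sigma$ spans the kernel of a mirror $\alpha$, and let $P\subset\sigma$ be a panel. Every root $\gamma$ which is valid for a leg at $P$ satisfies $\ip{\gamma}{\alpha}<0$. There are no two roots $\gamma,\delta$, equal or not, such that for every leg one of them is valid.
\end{lem}

\begin{proof}
The first assertion is Proposition~\ref{prop:face}(3). For the second, we may assume that each of $\gamma,\delta$ is valid for some leg. Rescale them as $\gamma_0-\alpha$ and $\delta_0-\alpha$ with $\gamma_0,\delta_0\in\R\sigma$. Let $y\in C$ have leg $\ell$, and suppose for instance that $\gamma$ is valid for $\ell$. At $\rho_\ell(y)$ we have $\gamma_0\geq\alpha$ and $\delta_0\geq-\alpha$, by~\ref{sub:legs}. So $\gamma_0+\delta_0$ is valid. It is positive at $x$, and this contradicts Proposition~\ref{prop:face}(3).
\end{proof}

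\subsection{~}\label{sub:weights}

A \emph{weight} on a subset $\G$ of $R$ is a function $h:\G\to\R_{\geq0}$ with the following property. For every $\gamma\in\G$ with $h(\gamma)>0$ and every mirror $\beta$ not proportional to $\gamma$, there is a $v\in E$ such that
\begin{equation}\label{eq:weight}
\beta(v)=0,\qquad\gamma(v)=h(\gamma),\qquad\delta(v)\leq h(\delta)\quad\text{for all }\delta\in\G.
\end{equation}

\begin{lem}\label{lem:weight}
\leavevmode
\begin{enumerate}
\item If $\G$ contains the active roots of a chamber $c$ and has an everywhere positive weight, then some active root is valid for $c$.
\item Let $h:R\to\R_{\geq0}$ depend only on the norm and restrict to a weight on $\G(\sigma)$. Then $h$ vanishes on the active roots of every chamber containing $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be a weight on a set containing the active roots of $c$. For a sheet $F\supset c$, let $f_F:F\to[0,\infty]$ be the minimum of $(\gamma\circ\rho)/h(\gamma)$ over the walls $\gamma$ of $F$ with $h(\gamma)>0$. We first show that $f_F|_c$ does not depend on $F$.

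Let $F\neq F'$ differ by a switch along $\beta$, and let $\gamma$ be a wall of $F$ with $h(\gamma)>0$. Evaluating (\ref{eq:farkas}) at the vector $v$ of (\ref{eq:weight}) gives $h(\gamma)\leq\sum a_ih(\gamma_i)$. Hence $\gamma\geq\sum a_i\gamma_i\geq h(\gamma)f_{F'}$ on $c$. By symmetry, $f_F=f_{F'}$ on $c$. Now let $G\supset c$ be any sheet and $\gamma$ a wall of $G$. Steering $F$ towards $G$ at a generic point of the corresponding facet gives a sheet with wall $\gamma$. So $f_F\leq f_G$ on $c$, and equality follows by symmetry.

For (1), note that near a generic point of $c$, this common function is given by one root, which is then a wall of every sheet through $c$.

For (2), recall that any two chambers lie in a sheet. So the $f_F$, for the sheets $F\ni x$, glue to a function $f$ on the union of the chambers containing $x$. Suppose that $f$ is finite, and let $g:T_xC\to\R$ be its derivative at $x$. On the tangent cone of a sheet $F\ni x$, the function $g$ is a minimum of positive multiples of walls of $F$. Therefore $g$ is concave and homogeneous, $g(\bar x)>0$, and $g(\bar y)\geq0$ for all $y\in C$. Let $q$ maximize $g$ among the unit vectors. From
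\[
g(q)+\epsilon g(\bar y)\leq g(q+\epsilon\bar y)\leq g(q)\,|q+\epsilon\bar y|
\]
we get $\ip{q}{\bar y}\geq0$. For a chamber containing $x+\epsilon q$, the vector $q$ is thus valid and lies in $D+\R\sigma$. This contradicts Proposition~\ref{prop:face}(3).
\end{proof}

\begin{rem}\label{rem:product}
Suppose that $W=W'\times A_1$ acts on $E=E'\oplus\R t$, and let $\theta\in\R t$ satisfy $t(\theta)=1$. Suppose that $\G$ consists of roots $u+t$, where the $u\in E'$ all have the same non-zero norm. Then $h=1$ is a weight on $\G$. For $\gamma=u+t$, take $v=\theta$ if $\beta\in E'$, and $v=u/|u|^2$ otherwise.
\end{rem}

\section{The arrangement of type $F_4$}\label{sec:F4}

We now study the case where the hyperplanes of $R$ are among those of $F_4$. We first show that every chamber has a valid root (\ref{sub:cube}--\ref{sub:valid}); this does not use section~\ref{sec:face}. We then exclude minimal counterexamples (\ref{sub:F4end}). Roots are considered up to positive multiples.

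\subsection{~}\label{sub:cube}

\begin{lem}\label{lem:cube}
Let $E=\R^3$. Suppose that the mirrors are positive roots of $B_3$, and that the active roots are among $e_1$ and the $e_1+u$ with $u\in\{e_3,\ e_2-e_3,\ e_2,\ e_2+e_3\}$. Then one of these five roots is valid. The same is true for $B_2$ and the roots $e_1$, $e_1+e_2$.
\end{lem}

\begin{proof}
Suppose that $e_1$ fails in some sheet. Let $u$ be the first element of the list for which $\gamma=e_1+u$ is active. In the four cases, a $\gamma$-point is given respectively by
\[
(2,1,-2),\qquad(2,-1,1),\qquad(2,-2,1),\qquad(2,-1,-1).
\]
The mirrors which are negative there do not involve $e_1$. The test points $(0,3,1)$ and $(-u(0,3,1),3,1)$ show that such mirrors do not affect $e_1$, and affect $\gamma$ only through $e_1$. By Lemma~\ref{lem:constant}, $\gamma$ is constant, hence valid. For $B_2$, delete the last coordinate.
\end{proof}

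\subsection{~}\label{sub:F4}

The roots of $F_4$ are the $\pm e_i$, the $\pm e_i\pm e_j$ and the \emph{spin roots} $\frac12(\pm1,\pm1,\pm1,\pm1)$. We take the simple roots
\[
\alpha_1=e_2-e_3,\quad\alpha_2=e_3-e_4,\quad\alpha_3=e_4,\quad\alpha_4=\tfrac12(1,-1,-1,-1).
\]
The positive roots with full support form the set $\G_0$ of the following ten roots:
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\\hline
s_i&\frac12(1,1,-1,-1)&\frac12(1,1,-1,1)&\frac12(1,1,1,-1)&\frac12(1,1,1,1)&e_1\\
l_i&e_1-e_3&e_1-e_4&e_1+e_4&e_1+e_3&e_1+e_2
\end{array}
\]
Let $\G_1$ be the union of $\G_0$ and the positive roots with support $\{\alpha_2,\alpha_3,\alpha_4\}$, namely
\[
s_1'=\tfrac12(1,-1,1,-1),\qquad s_2'=\tfrac12(1,-1,1,1),\qquad l_1'=e_1-e_2.
\]
The symmetry of the Coxeter diagram is an isometry of the arrangement which exchanges the directions of $s_i$ and $l_i$. We call it \emph{duality}.

A positive root is \emph{horizontal} if its first coordinate is zero, and \emph{oblique} otherwise. In this subsection, we assume that the mirrors are positive roots of $F_4$, and that we are in one of the following two situations:
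\begin{align*}
&\text{the active roots lie in }\G_0,&&\text{and }(\gamma,a,b)=(l_1,s_1,s_2);\\
&\text{the active roots lie in }\G_1,&&\text{and }(\gamma,a,b)=(l_1',s_1',s_2').
\end{align*}

For a spin root $s=\frac12(1,\varepsilon)$, set $z_s=(1,-\varepsilon/3)$. All oblique roots other than $s$ are positive at $z_s$. So $z_s$ is an $s$-point, steering at $z_s$ uses only horizontal mirrors, and
\begin{equation}\label{eq:spin}
\text{oblique mirrors do not affect positive spin roots.}
\end{equation}
Next, we claim that
\begin{equation}\label{eq:long}
\gamma\text{ is affected at most by }\alpha_4\text{, only through }b\text{, and by }\alpha_3+\alpha_4\text{, only through }a.
\end{equation}
This follows from the test points below. The first point in each row is a $\gamma$-point at which all horizontal mirrors are positive.
\[
\begin{array}{c|ccc}
\gamma&\text{all other mirrors}&\alpha_4&\alpha_3+\alpha_4\\\hline
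l_1&(2,6,2,1),\ (1,0,1,0)&(2,0,2,-1)&(2,0,2,1)\\
l_1'&(3,3,2,1)&(2,2,0,-1)&(2,2,0,1)
\end{array}
\]

We also assume that $\rho(c)$ contains the fundamental chamber $d$ of $F_4$. If $\alpha_4$ is a mirror, the \emph{neighbour} of a sheet is its chamber adjacent to $c$ along $\ker\alpha_4$. Otherwise, we agree that all sheets have the same neighbour. A switch along a mirror other than $\alpha_4$ preserves the neighbour.

\begin{lem}\label{lem:neighbour}
If $a$ is not valid, then whether $\gamma$ holds in a sheet depends only on its neighbour. If neither $a$ nor $b$ is valid, then $\gamma$ is constant.
\end{lem}

\begin{proof}
Let $F$ and $G$ have the same neighbour. Steer $F$ at $z_a$ towards a sheet in which $a$ fails. The switches are horizontal, so they change nothing for $\gamma$ or the neighbour. We may thus assume that $a$ fails in $F$. Now steer $F$ towards $G$ at the $\gamma$-point of the table, along a gallery which crosses $\ker\alpha_4$ first. The switches are oblique, and none is along $\alpha_4$. By (\ref{eq:spin}), $a$ keeps failing, and by (\ref{eq:long}) nothing changes for $\gamma$. This proves the first assertion.

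If $b$ fails in some sheet, a switch along $\alpha_4$ gives this sheet any prescribed neighbour, and by (\ref{eq:long}) it changes nothing for $\gamma$. The second assertion follows.
\end{proof}

\subsection{~}\label{sub:valid}

\begin{prop}\label{prop:valid}
Suppose that some linear isomorphism identifies $E$ with the span of a parabolic subsystem $\Psi$ of $F_4$, in such a way that the elements of $R$ are multiples of roots of $\Psi$. Then for every chamber $c$, some root of $\Psi$ is valid.
\end{prop}

\begin{proof}
We use induction on $n$. Choose a chamber $d\subset\rho(c)$ of $\Psi$. Suppose that some non-zero point of $c$ above $d$ is not interior, and let $\tau$ be the cell it spans. The induction hypothesis applies to $C_\tau$. The retraction of $C_\tau$ maps the component of $\bar y$ to $\rho(y)$ modulo $\R\tau$, so a valid root for $C_\tau$ is valid for $C$.

Otherwise, all active roots have full support, and $\Psi$ is irreducible. In types $A_1$ and $A_2$ there is only one such root, which is then valid. The types $B_2$, $B_3$ and $C_3$ are covered by Lemma~\ref{lem:cube}. So let $\Psi=F_4$ and suppose that no root is valid. Let $i$ be the smallest index for which $s_i$ or $l_i$ is active. By duality we may assume that $l_i$ is active. It is enough to show that $l_i$ is constant.

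For $i=1$, this is Lemma~\ref{lem:neighbour}.

For $i=2$, we apply Lemma~\ref{lem:constant} with $S=\{s_3\}$ and $z=(1,3,2,1)$. The mirrors which are negative at $z$ are oblique, so they do not affect $s_3$. The test points $(2,\pm1,\pm1,2)$ show that they affect $l_2$ only through $s_3$.

For $i\geq3$, write $l_i=e_1+e_j$ and set $S=\{s_i,\dots,s_5\}$. The test point $(0,3,2,1)$ shows that horizontal mirrors do not affect $s_5$. The test point $(6,-1,-2,-3)$ shows that horizontal mirrors of the form $e_k-e_{k'}$ do not affect $s_4$. Start from a sheet in which $s_5$ fails. Steer it at $z_{s_4}$ to make $s_4$ fail. Then steer it at the $s_3$-point $(1,0,0,1)$ to make $s_3$ fail; only $e_2-e_4$ and $e_3-e_4$ are negative there. In the resulting sheet, all of $S$ fails.

Now $z=(1,1,1,1)-2e_j$ is an $l_i$-point. The positive roots which are negative at $z$ are $e_j$, the $e_j-e_k$ for $k>j$, and the spin root $\beta=l_i-s_4$. They affect $S\cup\{l_i\}$ only through $S$. Indeed, the cases not covered by (\ref{eq:spin}) or by the two previous test points are the following:
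\[
\begin{array}{c|c|c}
\text{root}&\text{mirror}&\text{test point}\\\hline
l_i&\text{horizontal}&(j-5,3,2,1)\\
l_i&\beta&(1,-1,-1,-1)\\
s_5&\beta&e_j\\
s_4&e_j&(1,-1,-1,-1)+2e_j\\
s_3&e_4&(1,0,0,1)
\end{array}
\]
At each of these points, $l_i,\dots,l_5$ are non-negative. So Lemma~\ref{lem:constant} applies.
\end{proof}

\subsection{~}\label{sub:F4end}

\begin{prop}\label{prop:F4}
Suppose that some linear isomorphism $E\simeq\R^4$ turns the elements of $R$ into multiples of roots of $F_4$, and $W$ into a subgroup of the Weyl group of $F_4$. Then $C$ is not a minimal counterexample.
\end{prop}

\begin{proof}
Suppose that it is. By Propositions~\ref{prop:face}(3) and~\ref{prop:valid}, $\dim\sigma=3$. So $\sigma$ spans the kernel of a mirror $\alpha$ and contains a facet of a chamber $d$ of $F_4$. By duality, we may assume that $d$ is the fundamental chamber and that $\alpha$ is $\alpha_2$ or $\alpha_1$. Let $P$ be the panel containing this facet. For each leg at $P$, the active roots and the valid roots of $F_4$ are positive on the facet, away from $0$. They thus lie in $\G_0$ if $\alpha=\alpha_2$, and in $\G_1$ if $\alpha=\alpha_1$. We use the corresponding triple $(\gamma,a,b)$ of~\ref{sub:F4}. By Proposition~\ref{prop:valid} and Lemma~\ref{lem:two}, every leg has a valid root, and it lies in
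\begin{equation}\label{eq:lower}
\{\gamma,b,l_3\}\quad\text{if }\alpha=\alpha_2,\qquad\{\gamma,a,b,l_4\}\quad\text{if }\alpha=\alpha_1.
\end{equation}

\emph{Suppose first that $\gamma$ is valid for some leg.} Let $N$ be the set of legs for which it is not. By Lemma~\ref{lem:two}, $N$ has at least two elements, and neither $a$ nor $b$ is valid for all of them. So there are distinct legs $i,j\in N$ such that $a$ is not valid for $j$, and $b$ is not valid for at least one of $i$ and $j$.

We construct a sheet $G$ through $i$ and $j$ in which $\gamma$ fails with respect to both $\rho_i$ and $\rho_j$. Take a sheet through $i$ in which $\gamma$ fails, and switch it along $\alpha$ so that it contains $j$. By (\ref{eq:long}), $\gamma$ still fails with respect to $\rho_i$. If $b$ is not valid for $j$, this sheet will do, by Lemma~\ref{lem:neighbour}. Otherwise $b$ is not valid for $i$. We then steer at $z_b$ to make $b$ fail with respect to $\rho_i$. The switches are horizontal and $\alpha(z_b)>0$, so $\gamma$ still fails and the sheet still contains $j$. Finally we switch along $\alpha_4$, so that the neighbour with respect to $\rho_j$ becomes that of a sheet through $j$ in which $\gamma$ fails. By Lemma~\ref{lem:neighbour}, $\gamma$ now fails with respect to $\rho_j$. Since $\alpha_4\perp\alpha$, the last switch is also a switch along $\alpha_4$ with respect to $\rho_i$. As $b$ failed before it, $\gamma$ still fails with respect to $\rho_i$, by (\ref{eq:long}).

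Thus neither $\gamma$ nor $r_\alpha\gamma$ is a wall of $G$. Let $z=(1,3,1,1)$ if $\alpha=\alpha_2$, and $z=(1,1,1,0)$ if $\alpha=\alpha_1$. Then $\alpha(z)=\gamma(z)=0$, and all active roots except $\gamma$ and $r_\alpha\gamma$ are positive at $z$. So $z$ is interior to $K_G$, and $\gamma$ takes negative values on $K_G\cap\ker\alpha$. By~\ref{sub:legs}, $\gamma$ is then valid for no leg, a contradiction.

\emph{Suppose now that $\gamma$ is valid for no leg.} By (\ref{eq:lower}) and Lemma~\ref{lem:two}, $\alpha=\alpha_1$, the root $a=s_1'$ is valid for some leg, and there are at least two legs for which it is not. The test point $(2,3,2,1)$ shows that horizontal mirrors affect $a$ only through $\gamma$. Lemma~\ref{lem:constant}, with $S=\{\gamma\}$ and the point $z_a$, then shows that $a$ is constant for each leg.

Let $y\in C$ have leg $\ell$, and choose a leg $j\neq\ell$ for which $a$ is not valid. After a switch along $\alpha$, we find a sheet $G$ containing $\ell$, $y$ and $j$. With respect to $\rho_\ell$, the root $r_\alpha a=s_1$ fails in $G$. At $z=(2,1,1,2)\in\ker\alpha$, the roots $a$, $s_1$ and $l_2$ vanish and the other roots of $\G_1$ are positive. The point $z$ is not interior to $K_G$, because $a\geq0$ on $K_G\cap\ker\alpha$. So $a$ or $l_2$ is a wall of $G$. Since $l_2=2a+\alpha$, in both cases $l_2(\rho_\ell y)\geq0$. As $l_2\perp\alpha$, it follows that $l_2$ is valid for every leg. This contradicts Lemma~\ref{lem:two}.
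\end{proof}

\section{The radius of a convex subcomplex}\label{sec:main}

\subsection{~}

Let $J$ be the type of the link in $\Delta$ of a maximal simplex of $\Sigma$. Thus $E$ is the orthogonal complement of a parabolic subsystem of type $J$.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a non-empty convex subcomplex of a spherical building $\Delta$. Suppose that
\begin{enumerate}
\item the Coxeter diagram of $\Delta$ is a subdiagram of $F_4$ or $E_7$, or
\item it is simply laced, and $J$ is $\emptyset$, $A_1$ or $A_2$.
\end{enumerate}
Then either $\Sigma$ is a subbuilding, or it is contained in the closed ball of radius $\pi/2$ around one of its points.
\end{thm}

The proof occupies \ref{sub:cases}--\ref{sub:five}.

\subsection{~}\label{sub:cases}

Both hypotheses pass to links and to join factors, and we use induction on the rank of $\Delta$. Suppose that $\Sigma$ is not a subbuilding. If $\Delta$ is reducible, then $C$ is a product $C_1\times C_2$, being a convex cone and a union of cells. One factor is the cone over a non-empty subcomplex which is not a subbuilding, and its central vector is central in $C$.

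We may therefore assume that $\Delta$ is irreducible and that $C$ is a minimal counterexample. We keep the notation $\sigma$ and $x$ of~\ref{sub:face}. By Proposition~\ref{prop:face}, $n\geq3$ and $W$ has rank $n$. Hypothesis (2) is treated in~\ref{sub:simply}, and hypothesis (1) with $n=3$ in~\ref{sub:three}. The remaining pairs $(\Delta,J)$ are
\begin{gather*}
(F_4,\emptyset),\quad(A_6,2A_1),\quad(D_6,2A_1),\quad(E_6,2A_1),\\
(E_7,2A_1),\quad(E_7,3A_1),\quad(E_7,A_1+A_2),\quad(E_7,A_3).
\end{gather*}
The groups $W$ are listed in \cite{Ho80}; see also \cite{KT}. For $(A_6,2A_1)$, $(E_6,2A_1)$ and $(E_7,A_1+A_2)$, they are $A_1\times A_2$, $B_3$ and $A_3$. Their rank is $3<n$, so these cases do not occur. Proposition~\ref{prop:F4} excludes $(F_4,\emptyset)$. It also excludes $(D_6,2A_1)$, where in suitable coordinates $R\subset BC_4$ and $W$ acts by signed permutations.

For the other cases, write the roots of $E_7$ as $\pm2t$, the roots of $D_6$, and the $u\pm t$ for $u$ a half-spin weight of $D_6$. We may take $J$ inside $D_6$, equal to $D_2$, $D_3$ or $\{e_1-e_2,\,e_3-e_4,\,e_5\pm e_6\}$. For one of the two classes of type $3A_1$, restriction gives the root system $F_4$, and Proposition~\ref{prop:F4} applies again. In the last three cases, up to positive multiples,
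\begin{equation}\label{eq:products}
E=E'\oplus\R t,\qquad R=\Phi\cup\{\pm t\}\cup\{u\pm t:u\in\Lambda\},\qquad W=W(\Phi)\times A_1,
\end{equation}
where $\Phi$ and $\Lambda$ are the following subsets of $E'$:
\[
\begin{array}{c|ccc}
J&2A_1&A_3&3A_1\\\hline
\Phi&B_4&B_3&C_3\\
\Lambda&\frac12(\pm1,\pm1,\pm1,\pm1)&\frac12(\pm1,\pm1,\pm1)&\pm e_i\pm e_j
\end{array}
\]
In each case, the roots $u\pm t$ are distinguished from the others by their norm. These cases are treated in~\ref{sub:four} and~\ref{sub:five}.

\subsection{~}\label{sub:simply}

Assume (2), and give the ambient roots squared norm $2$. An element of $R$ is either an ambient root, which we call long, or it is short, of squared norm $m=3/2$ if $J=A_1$ and $m=4/3$ if $J=A_2$. Set $h=1$ on long roots and $h=m-1/2$ on short ones. By Lemma~\ref{lem:weight}(2), it is enough to show that $h$ is a weight on $R$.

Every mirror $\beta$ is long. Otherwise, the roots vanishing on $\ker\beta$ would form a system of type $A_2\supset A_1$ or $A_3\supset A_2$, and no element of its Weyl group reverses the line orthogonal to $J$.

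Distinct elements of $R$ have scalar product at most $1$ if one of them is long. If both are short, we may lift them to ambient roots whose components along $J$ have scalar product at least $1/2$ for $J=A_1$, and at least $1/3$ for $J=A_2$. Their own scalar product is then at most $1/2$ or $2/3$ respectively, hence at most $m-1/2$.

Now let $\gamma\in R$, and let $\beta\neq\pm\gamma$ be a mirror. Put $v_0=\frac12(\gamma+r_\beta\gamma)$, so that $\gamma(v_0)\geq|\gamma|^2-1/2$, and set $v=h(\gamma)v_0/\gamma(v_0)$. Both $\gamma$ and $r_\beta\gamma$ take the value $h(\gamma)$ at $v$. Let $\delta$ be any other element of $R$. If $\gamma$ is long, then $\delta(v)\leq2/3\leq h(\delta)$. If $\gamma$ is short, then $\delta(v_0)\leq h(\delta)$ and $h(\gamma)\leq\gamma(v_0)$, so again $\delta(v)\leq h(\delta)$. This proves (\ref{eq:weight}).

\subsection{~}\label{sub:three}

Assume (1) with $n=3$. Then $\sigma$ is a chamber of $W$, and by Proposition~\ref{prop:face}(3) no root is valid for a chamber $c\subset\sigma$. The arrangement of $R$ has at most $13$ planes: at most $9$ in the classical types, and see \cite[Appendix C]{OT92} for $F_4$, $E_6$ and $E_7$. It is stable under $\pm W$.

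If $W$ is irreducible, then $\pm W$ is the symmetry group of a cube. Its orbits on planes have size $3$, $4$, $6$, $12$ or $24$, and there is a single orbit of each of the first three sizes. The orbit of size $6$ consists of reflection planes of $W$. So the arrangement is contained in that of the $e_i$, the $e_i\pm e_j$ and the $e_1\pm e_2\pm e_3$. Since $\sigma$ contains a chamber of $B_3$, Lemma~\ref{lem:cube} gives a valid root, a contradiction.

Otherwise $W=I_2(m)\times A_1$, with $m+1$ reflection planes. A root of $\G(\sigma)$ has non-zero components in both factors. If all these roots lie in one orbit of $\pm W$, then Remark~\ref{rem:product} and Lemma~\ref{lem:weight}(1) give a valid root. In general, the orbit of the plane of such a root has size at least $4$, and at least $6$ unless $m\in\{2,4\}$. The only other possibility is therefore $m\in\{2,4\}$ with two orbits of size $4$, each of which contributes a single root to $\G(\sigma)$. Call these roots $\gamma$ and $\delta$. Neither is valid, so there are sheets with $K_F=\{\gamma\geq0\}$ and $K_G=\{\delta\geq0\}$. These two cones contain opposite interior vectors, which contradicts Proposition~\ref{prop:face}(2).

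\subsection{~}\label{sub:four}

Assume (\ref{eq:products}). For a chamber $c\ni x$, we choose the sign of $t$ so that the vector $\theta\in\R t$ with $t(\theta)=1$ lies in $D$. Let $h$ be $1$ on the roots $u\pm t$ and $0$ on the others. If $\theta\in\sigma$, then $\G(\sigma)\subset\Lambda+t$, and Remark~\ref{rem:product} contradicts Lemma~\ref{lem:weight}(2). So $\sigma\subset E'$.

Suppose that $n=4$. Then $\sigma$ is a chamber of $\Phi$ and $D=\sigma+\R_{\geq0}\theta$. Consider a leg at the panel containing $x$, and recall that its sheets all agree above $D$.

If they contain an interior point above $\theta$, all active roots lie in $\Lambda+t$. One of them is valid, by Remark~\ref{rem:product} and Lemma~\ref{lem:weight}(1). If they contain a point above $\theta$ which is not interior, Proposition~\ref{prop:valid} applies to the link of this point and gives a valid root in $\Phi$. Both conclusions contradict Lemma~\ref{lem:two}.

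So the ray $x+\R_{\geq0}\theta$ leaves all the cones $K_F$ at the same point, through a common wall $u-t$. This root is valid for the leg, and $u$ is positive on $\sigma\setminus\{0\}$. Only two elements of $\Lambda$ have the last property: $\frac12(1,1,\pm1)$ if $\Phi=B_3$, and $e_1+e_2$, $e_1+e_3$ if $\Phi=C_3$. This again contradicts Lemma~\ref{lem:two}.

\subsection{~}\label{sub:five}

It remains to consider $\Phi=B_4$, with $\sigma$ a face of its fundamental chamber. Fix a chamber $c\ni x$.

We first show that some root $u\pm t$ is active for $c$. Otherwise all walls vanish on $\theta$, so the sheets through $c$ contain a point above $\theta$ which is not interior. We still call it $\theta$. Let $q$ be a central vector of the cone over its link, and let $F$ be a sheet containing $c$ and $\theta+\epsilon q$. The cone $K_F$ is stable under translation by $\R\theta$, so we may view $q\in E'$ as a point of $F$. Choose a chamber of $F$ containing $\theta+\epsilon q$. The closed chamber of $W$ which contains it also contains $\theta$ and $q$. By~\ref{sub:switch}, for all $y\in C$,
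\[
\ip{\theta+\epsilon q}{y}=\ip{\theta}{y}+\epsilon\ip{q}{y}.
\]
Comparing with (\ref{eq:tangent}) gives $\ip{q}{y}=\ip{q}{\bar y}\geq0$. So $q$ is central in $C$, a contradiction.

Suppose that $e_1\in\sigma$. The roots of $\G(\sigma)$ are then among $e_1$, the $e_1\pm e_j$ and the $\frac12(1,\varepsilon)\pm t$. The function $h$ of~\ref{sub:four} is a weight on $\G(\sigma)$. Indeed, for $\gamma=\frac12(1,\varepsilon)\pm t$, take $v=\pm\theta$ if $\beta\in\Phi$, and $v=(-1,\varepsilon)\in E'$ otherwise. By Lemma~\ref{lem:weight}(2), no root $u\pm t$ is active, a contradiction.

So $\sigma$ is spanned by $(1,1,0,0)$, $(1,1,1,0)$ and $(1,1,1,1)$. The roots of $\G(\sigma)\cap\Phi$ have non-negative coordinates. The other roots of $\G(\sigma)$ are the $u\pm t$ with
\[
u\in\{\tfrac12(1,1,1,-1),\ \tfrac12(1,1,-1,1),\ \tfrac12(1,1,1,1)\}\subset\R\sigma.
\]
Let $P\ni x$ be a panel lying above $E'$. Among these three vectors, choose $u$ with $u(x)$ minimal such that $u-t$ is active for some leg at $P$. There is one, since a wall $u+t$ for one leg of a sheet is a wall $u-t$ for the other. Call a leg \emph{short} if $u-t$ is active for it. For every leg, $x+u(x)\theta$ is a $(u-t)$-point lying in $D$, so $u-t$ is constant. Thus $u-t$ is valid for the short legs.

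If all legs except possibly $\ell$ are short, then $u+t$ is valid for $\ell$, by~\ref{sub:legs}. This contradicts Proposition~\ref{prop:face}(3). So at least two legs are not short. Let $G$ be any sheet through two such legs. Neither $u+t$ nor $u-t$ is a wall of $G$, but $u\geq0$ on $K_G\cap E'$ because there is a short leg. If the $j$-th coordinate of $u$ were negative, all walls of $G$ would be non-negative on $x+\R_{\geq0}e_j$, whereas $u$ is not. So $u=\frac12(1,1,1,1)$. This vector has the largest value at $x$ among the three. By the choice of $u$, all walls of $G$ then lie in $\Phi$. Hence $K_G$ is stable under translation by $\R\theta$, and $u$ holds in $G$.

Now let $y\in C$. If its leg is short, then $u(\rho y)\geq0$. Otherwise, a switch along $t$ puts $y$ in a sheet $G$ as above, and again $u(\rho y)\geq0$. So $u\in\R\sigma$ is valid. This contradicts Proposition~\ref{prop:face}(3) and completes the proof of Theorem~\ref{thm:main}.\qed

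\begin{rem}
Sections~\ref{sec:sheets} and~\ref{sec:face} apply to every Weyl group. For the remaining subcomplexes in type $E_8$, what is missing is the analysis of the larger restricted arrangements of $E_8$ and its Levi subsystems. We have not carried this out.
\end{rem}

\end{document}
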